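\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Degrees of Picard--Fuchs equations for rational integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\; We bound the degree of the minimal
Picard--Fuchs operator of an $n$-fold rational integral whose
denominator has degree $d$ and arbitrary singularities. This lowers
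the bound $d^{3n}$ of Bostan, Lairez and Salvy to the order $d^{2n}$
indicated by their experiments, and we show that the new exponent is
optimal.

\section{Introduction}
Let $n\geq1$, $d\geq2$ and $\ell\geq1$ be integers with
$\ell d\geq n+1$. Let $V$ and $A$ be the spaces of complex forms in
$x_0,\ldots,x_n$ of degrees $d$ and $\ell d-n-1$. Given
$0\neq f\in V[t]$ and $a\in A[t]$, of degrees at most $\delta$ and
$\delta'$ in $t$, put $F=a/f^\ell$. A \emph{telescoper} of $F$ is a
nonzero operator $L=\sum_jc_j(t)\p_t^j$ with $c_j\in\C[t]$ such that
\begin{equation}\label{tel}
L(F)=\sum_{0\leq i\leq n}\frac{\p G_i}{\p x_i}
\quad\hbox{for some }G_i\in\C(t)[x_0,\ldots,x_n,1/f].
\end{equation}
(In \cite{BLS} this is called a telescoper with regular certificate.)
Its \emph{degree} is $\max_j\deg c_j$. Up to a constant factor there is
one telescoper of least order with coprime coefficients. It is called
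the \emph{minimal telescoper}, or the Picard--Fuchs operator, of $F$.
Its solutions are the periods
$$\int_\gamma F\,\Omega,\qquad
\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\ldots\widehat{dx_i}\ldots\wedge dx_n,$$
where $\gamma$ is an $n$-cycle in the complement of $\{f(t)=0\}$ in
$\PP^n$. Every rational function $b/q^\ell$ of $t,x_1,\ldots,x_n$ fits
into this setting: take $d>\deg_xq$ with $\ell d\geq\deg_xb+n+1$, and
homogenize $q$ and $b$ in degrees $d$ and $\ell d-n-1$. The resulting
hypersurface is in general singular.

When $f$ defines a smooth hypersurface over $\C(t)$, Bostan, Lairez and
Salvy (\cite{BLS}, Theorem 6) show that the minimal telescoper has
order at most $d^n$ and degree
$$O\big(d^n\delta'+(\ell d^{2n}+d^{3n})\,{\rm e}^n\delta\big).$$
For singular $f$ they obtain by deformation a telescoper of degree
$d^{O(n)}$, which need not be minimal. They also observe (\cite{BLS},
after Theorem 10) that for fixed $n$ and $\ell=1$ the size of the
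telescoper seems empirically to be comparable to $d^{3n}\delta$. This
corresponds to a degree $d^{2n}\delta$, smaller than their bound by a
factor $d^n$. For $n=1$ a bound of this order is due to Bostan, Chen,
Chyzak and Li (\cite{BCCL}). Gaillard (\cite{Ga}) recovers it from a
general estimate in terms of the McMillan degree of a connection
matrix, which also describes how the degree drops when the order is
raised. Here we prove the bound $d^{2n}\delta$ for every $n$, for the
minimal telescoper, and without any hypothesis on $f$.

We fix the notation
$$N=(n+1)(d-1)^n,\qquad
r=\frac{(d-1)^{n+1}+(-1)^{n+1}(d-1)}{d}\leq(d-1)^n.$$
Thus $N$ is the degree of the discriminant on $V$, and $r$ is the
$n$-th Betti number of the complement of a smooth hypersurface of
degree $d$. We write $\rho$ for the order of the minimal telescoper of
$F$. We prove one upper bound and two results on its sharpness.

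\bigskip

\noindent\textbf{Theorem 1.} \emph{For all $f$ and $a$ we have
$\rho\leq r$. For every integer $R\geq\rho$, the function $F$ has a
telescoper of order at most $R$ and degree at most
$$\frac{(R+\ell)N\delta-\rho(\rho-1+\ell\delta-\delta')}{R+1-\rho}.$$
In particular, the degree of the minimal telescoper is at most
\begin{equation}\label{main}
(\rho+\ell)N\delta-\rho(\rho-1+\ell\delta-\delta')
\;\leq\;(n+1)(d^{2n}+\ell d^n)\delta+d^n\delta'.
\end{equation}}

\noindent\textbf{Theorem 2.} \emph{Suppose $\ell=1$, $\delta\geq2$ and
$\delta'=\delta-1$, and put $\mu=\lfloor(d-1)/n\rfloor$. There exist
$f$ and $a$ for which the minimal telescoper has order $\mu^n$ and
degree at least
$$(\delta-1)\mu^{2n}+\delta\mu^n.$$}

\noindent\textbf{Theorem 3.} \emph{Suppose $d\geq3$, $\ell\geq n$,
$\delta\geq1$ and $\delta'\geq r$. For general $f$ and almost all $a$,
the minimal telescoper has order $r$ and degree exactly
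\begin{equation}\label{exact}
\Big(r+\ell-\frac n2\Big)N\delta-r(r-1+\ell\delta-\delta'),
\end{equation}
and every telescoper has degree at least $N\delta$.}

\bigskip

Fix $n$, and take $\ell=1$ and $\delta'=\delta\geq2$. By Theorems 1 and
2, the largest degree of a minimal telescoper is
$\Theta(d^{2n}\delta)$, and the largest size (order times degree) is
$\Theta(d^{3n}\delta)$. In the range of Theorem 3, the first bound in
(\ref{main}) is attained up to the term $nN\delta/2$, and the limit
$N\delta$ of our bound as $R\to\infty$ cannot be lowered. Theorem 1 is
an order-degree curve which is read off from the integrand, of the kind
asked for in \cite{CK}, Section 3. For $n=\ell=2$, $\delta=\delta'=1$
and $d=3,4,5,6$, formula (\ref{exact}) gives $32$, $153$, $480$, $1175$,
the degrees found experimentally in \cite{BLS}. These cases have
$\delta'<r$, and we do not prove (\ref{exact}) there.

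For singular $f$ it is not enough to specialize a telescoper from the
smooth case. The minimal telescoper is only a right factor of the
result, and the degree of a right factor depends on the local exponents
(see \cite{BRS}). Our main step is to bound the growth of the periods
by the Newton polygon of the discriminant of a pencil
$f+\varepsilon g$. The use of such a deformation goes back to Dwork and
Christol (\cite{Ch}). The passage from local to global bounds is the
classical Wronskian argument of Fuchs, combined with Forney's theorem
on minimal bases (\cite{Fo}), which is also the source of the
order-degree curves in \cite{Ga}. The relation between such curves and
apparent singularities was found in \cite{CJKS}.

\section{Proofs of Theorems 1, 2}
Let $\Sigma\subset V$ be the set of forms with a singular zero in
$\PP^n$. It is the zero set of the discriminant $\Delta$, an
irreducible homogeneous polynomial of degree $N$. Let $\Sigma^\circ$ be
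the set of forms which have exactly one singular point, this point
being a nondegenerate double point. It is a smooth dense Zariski open
subset of $\Sigma$ (\cite{GKZ}, Chapters 1 and 13; \cite{Vo}, Chapter
2).

For $h\in V$ put $U_h=\{h\neq0\}\subset\PP^n$. Homology is taken with
complex coefficients. A compact subset of $U_h$ lies in $U_{h'}$ for
all $h'$ near $h$. So the groups $H_n(U_h)$ are the stalks of a sheaf
$\sH$ on $V$, whose sections are locally given by a fixed cycle. By
Poincar\'e duality $\sH=R^n\pi_!\C$, where $\pi$ is the projection of
$\{(h,x)\mid x\in U_h\}$ to $V$. Hence $\sH$ is constructible. It is
locally constant of rank $r$ on $V\setminus\Sigma$. For a section
$\gamma$ of $\sH$ over an open set and for $b\in A$, the integral
$\int_\gamma b\Omega/h^\ell$ is a holomorphic function of $h$.

The sheaf $f^{-1}\sH$ on the $t$-line is locally constant outside a
finite set. On any simply connected domain avoiding this set, let $\sP$
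be the space of periods $y(t)=\int_\gamma F\Omega$, where $\gamma$ runs
through the sections of $f^{-1}\sH$.

\begin{lem}\label{periods}
A nonzero operator with coefficients in $\C[t]$ is a telescoper if and
only if it annihilates $\sP$. We have $\dim\sP=\rho\leq r$.
\end{lem}

\begin{proof}
Equation (\ref{tel}) says that $L(F)\Omega$ is exact, so a telescoper
annihilates $\sP$ and $\dim\sP\leq\rho$. We may take the $G_i$
homogeneous of degree $-n$. Once their pole order is bounded, the
solvability of (\ref{tel}) is a condition on the ranks of matrices over
$\C[t]$. This is so both for a given $L$ and for an unknown nonzero $L$
of bounded order. There are countably many pole orders. Hence in both
cases solvability for uncountably many values of $t$ implies
solvability over $\C(t)$.

By \cite{Gr}, an algebraic $n$-form on the affine variety $U_{f(t)}$ is
exact if all its periods vanish. So an operator annihilating $\sP$ is a
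telescoper. If $\dim\sP<\rho$, then the classes of $\p_t^j(F)\Omega$
$(0\leq j<\rho)$ are linearly dependent for all $t$ in a disc. This
gives a telescoper of order less than $\rho$, which is impossible.

Finally, fix a general $t_1$. Choose cycles forming a basis of
$H_n(U_{f(t_1)})$, and a ball $O\subset V$ about $f(t_1)$ such that
they lie in $U_h$ for all $h\in O$. Fix $h_1\in O\setminus\Sigma$. If a
combination $\gamma$ of these cycles is zero in $H_n(U_{h_1})$, then all
the functions $\int_\gamma b\Omega/h^\ell$ vanish near $h_1$, and hence
on $O$. So $\dim\sP\leq\dim H_n(U_{h_1})=r$.
\end{proof}

Theorem 1 is trivial if $\rho=0$, so we assume $\rho\geq1$. Fix
$R\geq\rho$ and a basis $y_1,\ldots,y_\rho$ of $\sP$. For each subset
$J\subset\{0,\ldots,R\}$ with $\rho$ elements, set
$$W_J=\det\big(\p_t^jy_i\big)_{1\leq i\leq\rho,\;j\in J},\qquad
W=W_{\{0,\ldots,\rho-1\}}.$$
A change of basis multiplies all the $W_J$ by the same constant. Let
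$M$ be the $\rho\times(R+1)$ matrix over $\C(t)$ whose $j$-th column
expresses $\p_t^j$ in terms of $1,\ldots,\p_t^{\rho-1}$ modulo the
minimal telescoper. Its maximal minors are the $W_J/W$. The nonzero
polynomial vectors in its kernel are the telescopers of order at most
$R$.

The minimal telescoper is Fuchsian, by the regularity of the
Gauss--Manin connection (\cite{De}, II.7.9). So
$W=c\prod_p(t-p)^{\alpha_p}$, a finite product with $\alpha_p\in\C$. Let
$p\in\PP^1$, and let $z=t-p$ or $z=1/t$ be the local coordinate at $p$.
If $W_J\neq0$, there is a real number $\ord_pW_J$ such that $|W_J|$ is
comparable to $|z|^{\ord_pW_J}$ as $z\to0$ with bounded argument. We put
$\ord_p0=+\infty$. We have $\sum_p\ord_pW=0$. Define
\begin{equation}\label{DR}
D_R=-\sum_{p\in\PP^1}\min_J\ord_pW_J
=-\sum_{p\in\PP^1}\min_J\ord_p(W_J/W).
\end{equation}
The next lemma is a form of Forney's theorem.

\begin{lem}\label{forney}
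There is a telescoper of order at most $R$ and degree at most
$D_R/(R+1-\rho)$. The minimal telescoper has degree exactly $D_\rho$.
\end{lem}

\begin{proof}
The columns of $M$ generate a locally free $\sO_{\PP^1}$-module
$\sE\subset\C(t)^\rho$ of rank $\rho$. Its determinant is generated by
the maximal minors of $M$, so $\deg\sE=D_R$. The kernel $\sK$ of
$\sO^{R+1}\to\sE$ has rank $R+1-\rho$ and degree $-D_R$. The nonzero
sections of $\sK(D)$ are the telescopers of order at most $R$ and degree
at most $D$. By the Riemann--Roch theorem such a section exists when
$(R+1-\rho)(D+1)>D_R$. If $R=\rho$, then $\sK\cong\sO(-D_\rho)$.
\end{proof}

To estimate the terms of (\ref{DR}), expand
$$\Delta\big(f(t)+u\big)=\sum_{m\leq j\leq N}\Delta_j(t,u)
\qquad(u\in V),$$
where $\Delta_j$ is homogeneous of degree $j$ in $u$ and
$\Delta_m\neq0$. We have $\deg_t\Delta_j\leq(N-j)\delta$ and
$\Delta_N=\Delta(u)$. The integer $m$ is the multiplicity of $\Delta$
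at $f(t)$ for general $t$. Let
$$S=\{t\in\C\mid |{\rm Im}\,t|<{\rm Re}\,t,\ |t|<\eta\},$$
where $\eta>0$ is decreased whenever necessary. Theorem 1 reduces to
the following local statement.

\medskip

\noindent\textbf{Theorem 1$'$.} \emph{Let $t^e$ be the highest power of
$t$ dividing $\Delta_m(t,u)$. There exist an integer
$0\leq k\leq\min(e,\rho)$, numbers $v_1,\ldots,v_k\geq0$ with
$v_1+\ldots+v_k\leq e$, and a basis $y_1,\ldots,y_\rho$ of $\sP$ on $S$
such that}

(1) \emph{$y_i(t)=O(|t|^{-\ell v_i})$ on $S$ for $i\leq k$;}

(2) \emph{$y_i$ extends holomorphically to $t=0$ for $i>k$.}

\medskip

Let us deduce Theorem 1 from it. For $p\in\C$, let $(t-p)^{e_p}$ be the
highest power of $t-p$ dividing $\Delta_m$. Apply Theorem 1$'$ in the
coordinate $z=t-p$. By Cauchy's inequalities,
$\p_t^jy_i=O(z^{-\ell v_i-R})$ for $i\leq k$ and $j\leq R$, as $z\to0$
along the positive axis. The other rows of $W_J$ are bounded. Therefore
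\begin{equation}\label{finite}
\ord_pW_J\geq-\sum_{i\leq k}(\ell v_i+R)\geq-(R+\ell)e_p.
\end{equation}

At infinity put $z=1/t$, $\tilde f(z)=z^\delta f(1/z)$,
$\tilde a(z)=z^{\delta'}a(1/z)$ and $\beta=\ell\delta-\delta'$. Then
$F=z^\beta\tilde a/\tilde f^\ell$. Replacing $f$ by $\tilde f$ changes
$\Delta_j$ into $z^{(N-j)\delta}\Delta_j(1/z,u)$. So Theorem 1$'$
applies to $\tilde a/\tilde f^\ell$, with $e$ equal to
$e_\infty=(N-m)\delta-\deg_t\Delta_m$. After a linear change among the
holomorphic periods, we get a basis of $\sP$ with
$$y_i=O(|z|^{\beta-\ell v_i})\quad(i\leq k),\qquad
y_i=O(|z|^{\beta+i-k-1})\quad(i>k).$$
By Cauchy's inequalities, each application of $\p_t$ gains a factor $z$
along the positive axis. We have $\sum_{j\in J}j\geq\binom\rho2$ and
$\binom{\rho-k}2\geq\binom\rho2-kR$. Hence
\begin{eqnarray}\label{infinite}
\ord_\infty W_J&\geq&\rho\beta-\ell e_\infty+\binom{\rho-k}2+\binom\rho2\\
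\nonumber&\geq&\rho(\rho-1+\beta)-(R+\ell)e_\infty.
\end{eqnarray}
Since $\sum_{p\in\PP^1}e_p\leq(N-m)\delta$, adding (\ref{finite}) and
(\ref{infinite}) gives
\begin{equation}\label{total}
D_R\leq(R+\ell)(N-m)\delta-\rho(\rho-1+\beta).
\end{equation}
Theorem 1 now follows from Lemmas \ref{periods} and \ref{forney}.

\begin{rem}
By (\ref{total}), Theorem 1 remains true with $N-m$ in place of $N$. So
singularities of the general hypersurface $f(t)=0$ improve the bound.
\end{rem}

Three lemmas are needed for Theorem 1$'$. The first is part of
Picard--Lefschetz theory (see \cite{Ph}). We recall its proof because
the construction is used again in Section 3.

\begin{lem}\label{node}
Let $h_0\in\Sigma^\circ$. There exist a neighbourhood $O$ of $h_0$ and
finitely many cycles lying in $U_h$ for all $h\in O$, which span a
subspace $K_h\subset H_n(U_h)$ of codimension at most one for every
$h\in O\setminus\Sigma$.
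\end{lem}

\begin{proof}
Work in an affine chart containing the singular point $x^0$ of $h_0$.
By the Morse lemma with parameters, there are coordinates
$w=(w_1,\ldots,w_n)$ near $x^0$, depending holomorphically on $h$, such
that
$$h=w_1^2+\ldots+w_n^2+\tau(h).$$
Here $\tau=0$ is a local equation of $\Sigma$, and the differential of
$\tau$ at $h_0$ is evaluation at $x^0$. Let $B_h$ be the ball
$|w|\leq\epsilon$ for a small fixed $\epsilon$, and let $U_h'$ be the
complement in $U_h$ of the interior of $B_h$. For $h$ near $h_0$, the
hypersurface $h=0$ is smooth outside the interior of $B_h$ and
transversal to $\p B_h$. So the $U'_h$ form a trivial family near
$h_0$. Choose cycles in $U_{h_0}\setminus B_{h_0}$ forming a basis of
$H_n(U'_{h_0})$. For $h$ near $h_0$ they form a basis of $H_n(U'_h)$.
Then $K_h$ is the kernel of
$$H_n(U_h)\to H_n(U_h,U_h')\cong H_n(B_h\cap U_h,\;\p B_h\cap U_h).$$
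By Lefschetz duality the last group is $H^n(B_h,B_h\cap\{h=0\})$. For
small $\tau(h)\neq0$, the set $B_h\cap\{h=0\}$ has the homotopy type of
a sphere of dimension $n-1$. So this group has dimension one.
\end{proof}

\begin{lem}\label{disc}
Let $\sD$ be a closed disc with centre $h_0$ in a complex affine line
of $V$. Suppose $\sD\setminus\{h_0\}$ meets $\Sigma$ in exactly $q$
points, which are interior to $\sD$ and belong to $\Sigma^\circ$. Then
the classes in $H_n(U_{h_0})$ which extend to a section of $\sH$ on a
neighbourhood of $\sD$ in $V$ form a subspace of codimension at most
$q$.
\end{lem}

\begin{proof}
Join $h_0$ to the $q$ points by simple arcs in $\sD$ which meet only at
$h_0$. A class in $H_n(U_{h_0})$ defines a section near $h_0$. This
section continues uniquely along each arc with its end point removed.
By Lemma \ref{node}, one linear condition for each arc ensures that it
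extends to the end point. When these conditions hold, we have a section
on a small topological disc in $\sD$ containing all the arcs. The
complement of this disc in $\sD$ is an annulus on which $\sH$ is locally
constant, so the section extends to $\sD$. A section of a sheaf over a
compact subset of $V$ extends to a neighbourhood of that subset.
\end{proof}

Give $V$ and $A$ the supremum norm on the unit sphere of $\C^{n+1}$.
The first step of the next proof is the elementary half of the known
formula for the distance to the discriminant (compare \cite{Ra}).

\begin{lem}\label{estimate}
Let $Z$ be a real semialgebraic set, let $z\mapsto h_z$ be a continuous
semialgebraic map from $Z$ to $V\setminus\Sigma$, and let $\gamma$ be a
section over $Z$ of the inverse image of $\sH$. There is a constant $C$
such that
$$\Big|\int_{\gamma(z)}\frac{b\,\Omega}{h_z^\ell}\Big|
\leq C\,\|b\|\,\dist(h_z,\Sigma)^{-\ell}
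\qquad(z\in Z,\ b\in A).$$
\end{lem}

\begin{proof}
For $h\in V\setminus\Sigma$, the function $\psi_h(x)=|h(x)|/|x|^d$ is a
smooth proper map from $U_h$ to $(0,\infty)$. Let $x$ be a critical
point. After a unitary change of coordinates, $x=(1,0,\ldots,0)$. Then
$\p h/\p x_i$ vanishes at $x$ for all $i\geq1$, so $h-h(x)x_0^d$ is
singular at $x$. Hence $\dist(h,\Sigma)\leq\psi_h(x)$. Thus $\psi_h$ has
no critical value smaller than $\dist(h,\Sigma)$, and its gradient flow
shows that the compact set
$$X_h=\{x\in\PP^n\mid\psi_h(x)\geq\tfrac12\dist(h,\Sigma)\}$$
is a deformation retract of $U_h$. At a point represented by a unit
vector $x$, the Fubini--Study norm of $b\Omega/h^\ell$ is a constant
times $|b(x)|/|h(x)|^\ell$. On $X_h$ it is therefore at most a constant
times $\|b\|\dist(h,\Sigma)^{-\ell}$. It remains to represent
$\gamma(z)$ by a cycle in $X_{h_z}$ whose mass is bounded independently
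of $z$.

Regard $\PP^n$ as a compact real algebraic set. The sets $X_{h_z}$ form
a semialgebraic family. By Hardt's theorem (\cite{BCR}, Theorem 9.3.2),
$Z$ is a finite union of connected semialgebraic sets over which this
family is semialgebraically trivial. We may replace $Z$ by one of them.
Triangulate one fibre $X_{h_{z_0}}$ semialgebraically, and represent
$\gamma(z_0)$ by a simplicial cycle $\sum c_\sigma\sigma$. The
trivialization carries it to a continuous family of cycles
$\sum c_\sigma\sigma_z$ in $X_{h_z}$. This family represents $\gamma$,
since $Z$ is connected and $\sH$ is locally constant on
$V\setminus\Sigma$. Periods can be computed by integration over
semialgebraic cycles (\cite{BH}). For each $\sigma$, the sets $\sigma_z$
form a bounded semialgebraic family of sets of dimension $n$. Their
$n$-dimensional volumes are uniformly bounded, by the Cauchy--Crofton
formula (\cite{YC}, Chapter 5). The lemma follows.
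\end{proof}

We turn to the proof of Theorem 1$'$. Let $t^{o_j}$ be the highest power
of $t$ dividing $\Delta_j(t,u)$, with $o_j=\infty$ if $\Delta_j=0$. Then
$o_m=e$ and $o_N=0$. Let $m+k_0$ be the least $j$ with $o_j=0$. This is
the multiplicity of $\Delta$ at $f(0)$. So $\Delta(f(t)+u)$ lies in the
ideal $(t,u)^{m+k_0}$, and $t^{k_0}$ divides $\Delta_m$. Hence
$$k_0\leq e.$$
Consider the lower convex hull of the points $(j,o_j)$. For
$1\leq i\leq k_0$, let $-v_i$ be its slope over the interval
$[m+i-1,m+i]$, and put $v_{k_0+1}=0$. The $v_i$ are rational, and
$$v_1\geq\ldots\geq v_{k_0}>0,\qquad v_1+\ldots+v_{k_0}=e.$$
For $i\leq k_0$, let $\sP_i$ be the space of periods on $S$ which are
$O(|t|^{-\ell v_i})$ as $t\to0$. Let $\sP_{k_0+1}$ be the space of those
which extend holomorphically to $0$. We claim that
\begin{equation}\label{codim}
\dim\sP_i\geq\rho-i+1\qquad(1\leq i\leq k_0+1).
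\end{equation}
Granting this, we can choose linearly independent periods
$y_\rho,y_{\rho-1},\ldots,y_1$ in this order, with
$y_i\in\sP_{\min(i,k_0+1)}$. They satisfy Theorem 1$'$ with
$k=\min(k_0,\rho)$.

To prove (\ref{codim}), choose $g\in V$ with the following properties.

(a) The polynomial $\Delta_j(t,g)$ has order $o_j$ at $t=0$ for every
$j$.

(b) There are only finitely many pairs
$(t,\varepsilon)\in\C\times\C^*$ such that
$f(t)+\varepsilon g\in\Sigma\setminus\Sigma^\circ$.

\noindent A general $g$ satisfies (a). The triples $(t,\varepsilon,g)$
occurring in (b) form a variety isomorphic to
$\C\times\C^*\times(\Sigma\setminus\Sigma^\circ)$, which has dimension
at most $\dim V$. So a general $g$ satisfies (b) as well.

Fix $i$, and put $v=v_i$ and $\nu=\min_j(o_j+jv)$. By the definition of
$v_i$, this minimum is attained at some $j\leq m+i-1$. Let $T=S$ if
$v>0$, and let $T$ be the disc $|t|<\eta$ if $v=0$. As $t\to0$ in $T$,
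the polynomial
$$Q_t(u)=t^{-\nu}\Delta\big(f(t)+t^vu\big)
=\sum_jt^{jv-\nu}\Delta_j(t,u)$$
converges coefficientwise to a polynomial $Q_0(u)$. By (a), the
polynomial $Q_0(\lambda g)$ in $\lambda$ is nonzero, and its order at
$\lambda=0$ is at most $m+i-1$. Choose $c>0$ such that it has no zero
with $0<|\lambda|\leq c$. Then choose $c'>0$ such that $Q_0$ has no zero
on the closed $c'$-neighbourhood in $V$ of the circle
$\{\lambda g\mid|\lambda|=c\}$. If $\eta$ is small, $Q_t$ has no zero
there for any $t\in T$. So the form
$$h_{t,\lambda}=f(t)+\lambda t^vg$$
satisfies
\begin{equation}\label{distance}
\dist(h_{t,\lambda},\Sigma)\geq c'|t|^v\qquad(t\in T,\ |\lambda|=c).
\end{equation}
By Rouch\'e's theorem we may also assume that $Q_t(\lambda g)$ has at
most $m+i-1$ zeros in $|\lambda|<c$, counted with multiplicity. Since
it is divisible by $\lambda^m$, at most $i-1$ of these zeros are
different from $0$.

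Choose $t_1\in S$ outside the finite set of values of $t$ in (b). Apply
Lemma \ref{disc} to $\sD=\{h_{t_1,\lambda}\mid|\lambda|\leq c\}$. We get
a subspace of $H_n(U_{f(t_1)})$ of codimension at most $i-1$, whose
elements extend to sections of $\sH$ near $\sD$. The period map
$H_n(U_{f(t_1)})\to\sP$ is surjective. So (\ref{codim}) will follow if
the period $y$ of each such section $\gamma$ belongs to $\sP_i$.

By (\ref{distance}), the inverse image of $\sH$ on
$Z=T\times\{|\lambda|=c\}$ is locally constant. As $T$ is contractible,
the restriction of $\gamma$ to $\{t_1\}\times\{|\lambda|=c\}$ extends to
a section $\gamma(t,\lambda)$ over $Z$. The function
$$\Psi(t,\lambda)=\int_{\gamma(t,\lambda)}
\frac{a(t)\,\Omega}{h_{t,\lambda}^\ell}$$
is continuous on $Z$ and holomorphic in $t$. For $t$ near $t_1$, the
whole disc $\{h_{t,\lambda}\mid|\lambda|\leq c\}$ lies in the
neighbourhood of $\sD$ on which $\gamma$ is defined. For such $t$, the
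function $\Psi(t,\cdot)$ extends holomorphically to $|\lambda|\leq c$,
with value $y(t)$ at $\lambda=0$. Therefore
\begin{equation}\label{mean}
y(t)=\frac1{2\pi}\int_0^{2\pi}
\Psi\big(t,c\exp(\sqrt{-1}\,\theta)\big)\,d\theta
\end{equation}
near $t_1$. The right side is holomorphic on $T$, so (\ref{mean}) holds
on all of $S$. If $v=0$, this formula extends $y$ to the disc $T$. If
$v>0$, the map $(t,\lambda)\mapsto h_{t,\lambda}$ is semialgebraic
because $v$ is rational. Lemma \ref{estimate} and (\ref{distance}) then
give $\Psi=O(|t|^{-\ell v})$ on $Z$, and so $y=O(|t|^{-\ell v})$. In
both cases $y\in\sP_i$. This completes the proofs of Theorems 1$'$ and
1.

\medskip

For Theorem 2 we use an arrangement of hyperplanes. Choose sets
$E_1,\ldots,E_n\subset\C$ with $\mu$ elements each, such that the sums
$\sigma_\alpha=\alpha_1+\ldots+\alpha_n$, for
$\alpha\in E_1\times\ldots\times E_n$, are distinct and nonzero. Let
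$a_\alpha\in\C[t]$ be nonzero polynomials of degree less than $\delta$.
Put $\Lambda=t^\delta x_0-x_1-\ldots-x_n$ and
$$F=\sum_\alpha\frac{a_\alpha(t)}{\Lambda\prod_i(x_i-\alpha_ix_0)},\qquad
f=x_0^{d-n\mu-1}\Lambda\prod_{1\leq i\leq n}\;
\prod_{\xi\in E_i}(x_i-\xi x_0).$$
Then $f\in V[t]$ has degree $\delta$ in $t$, and $a=fF\in A[t]$ has
degree at most $\delta-1$ in $t$. For general $t$, the summand indexed
by $\alpha$ has its poles on $n+1$ independent hyperplanes. Their
complement is an algebraic torus. Its $n$-th homology is generated by
the cycle $|x_i-\alpha_i|=\epsilon$ $(1\leq i\leq n)$ in the chart
$x_0=1$, with $\epsilon$ small. By Cauchy's formula, the integral of
this summand over this cycle is a nonzero constant times
$$y_\alpha=\frac{a_\alpha(t)}{t^\delta-\sigma_\alpha},$$
and the integrals of the other summands over it are zero. So the
$y_\alpha$ span $\sP$. They have disjoint nonempty sets of poles, so
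$\rho=\mu^n$. The residues of $y_\alpha$ at its $\delta$ poles can be
prescribed by the choice of $a_\alpha$. Theorem 2 is thus a consequence
of the following statement.

\medskip

\noindent\textbf{Theorem 2$'$.} \emph{Let $Z_1,\ldots,Z_\rho$ be
disjoint subsets of $\C$ with $\delta$ elements each, and let
$y_i=\sum_{\zeta\in Z_i}u_\zeta/(t-\zeta)$. For general constants
$u_\zeta$, an operator of order $\rho$ with polynomial coefficients
which annihilates $y_1,\ldots,y_\rho$ has degree at least
$(\delta-1)\rho^2+\delta\rho$.}

\begin{proof}
By Vandermonde's formula, the Wronskian of the functions $1/(t-\zeta)$,
for $\zeta$ in a set $I$ with $\rho$ elements, is
$c_I\prod_{\zeta\in I}(t-\zeta)^{-\rho}$ with a constant $c_I\neq0$. So
the Wronskian of $y_1,\ldots,y_\rho$ is
$G(t,u)\prod_\zeta(t-\zeta)^{-\rho}$, where
$$G(t,u)=\sum_Ic_I\prod_{\zeta\in I}u_\zeta
\prod_{\zeta\notin I}(t-\zeta)^\rho.$$
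Here $\zeta$ ranges over $\bigcup Z_i$, and $I$ ranges over the sets
consisting of one element from each $Z_i$. The polynomial $G$ has degree
$(\delta-1)\rho^2$ in $t$. Every $\zeta$ belongs to some $I$, so $G$ has
no nonconstant factor in $\C[t]$. It has degree one in each $u_\zeta$,
so it has no repeated factor. For general $u$ it therefore has
$(\delta-1)\rho^2$ distinct roots, all different from the points
$\zeta$. The leading coefficient of the operator vanishes at these
roots, because the Wronskian vanishes there. It also vanishes at the
$\delta\rho$ points $\zeta$, because a solution has a pole there.
\end{proof}

\section{Proof of Theorem 3}
We keep the notation of Section 2 and assume the hypotheses of Theorem
3. The evaluation map $(t,f)\mapsto f(t)$ is a submersion. Hence for
general $f$ the polynomial $\Delta(f(t))$ has $N\delta$ simple roots,
and $f(p)\in\Sigma^\circ$ at each root $p$. In particular
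$\tilde f(0)\notin\Sigma$ and $e_\infty=0$. Fix such an $f$, and take
$R=r$. In this case every term of (\ref{DR}) can be computed.

\medskip

\noindent\textbf{Theorem 3$'$.} \emph{For all $a$ outside a set of
measure zero, we have $\rho=r$ and
$$\min_J\ord_pW_J=\left\{\begin{array}{ll}
0&\hbox{if }p\in\C,\ f(p)\notin\Sigma,\\
\frac n2-\ell-r&\hbox{if }p\in\C,\ f(p)\in\Sigma,\\
r(r-1+\ell\delta-\delta')&\hbox{if }p=\infty.
\end{array}\right.$$
In the second case some period is unbounded near $p$.}

\medskip

With Lemma \ref{forney} this gives (\ref{exact}). The last assertion
forces the leading coefficient of every telescoper to vanish at
$N\delta$ points. So Theorem 3 follows from Theorem 3$'$.

\begin{lem}\label{jets}
Let $p\in\C$, and let $\gamma_1,\ldots,\gamma_q$ be cycles which are
linearly independent in $H_n(U_{f(p)})$. The linear map which sends $a$
to the matrix
$$\Big(\p_t^j\int_{\gamma_i}\frac{a\,\Omega}{f^\ell}\,\Big|_{t=p}
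\Big)_{1\leq i\leq q,\;0\leq j\leq r}$$
is surjective. The same holds for $\tilde a/\tilde f^\ell$ at $z=0$.
\end{lem}

\begin{proof}
For any hypersurface in $\PP^n$, every class in the $n$-th cohomology
of the complement is represented by a form with a pole of order at most
$n$ (\cite{DD}). Since $\ell\geq n$, the map
$b\mapsto(\int_{\gamma_i}b\Omega/f(p)^\ell)_i$ from $A$ to $\C^q$ is
surjective. Since $\delta'\geq r$, we may take $a=(t-p)^jb$ for any
$j\leq r$. Then the columns with index less than $j$ vanish, and the
column with index $j$ is arbitrary. At $z=0$ take $\tilde a=z^jb$.
\end{proof}

The next lemma is a case of Leray's formula for an integral at a simple
pinch (see \cite{Ph}).

\begin{lem}\label{pinch}
Suppose $f(p)\in\Sigma$, and let $x^0$ be the singular point of $f(p)$.
The subspaces $K_h$ of Lemma \ref{node} have dimension $r-1$. If $a(p)$
does not vanish at $x^0$, there is a period $y$ such that, for every
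$j\geq0$, the function $|\p_t^jy|$ is comparable to
$|t-p|^{\frac n2-\ell-j}$ as $t\to p$ along a smooth arc.
\end{lem}

\begin{proof}
If $K_h=H_n(U_h)$, a small loop around $\Sigma$ acts trivially on
$\sH$. As $\Sigma$ is irreducible, the conjugates of this loop generate
$\pi_1(V\setminus\Sigma)$, so $\sH$ is constant on $V\setminus\Sigma$.
But there $\sH$ is dual to the vanishing cohomology of the hypersurface
$h=0$. This has rank $r\geq2$, and its monodromy representation is
irreducible over ${\mathbb Q}$ (\cite{Vo}, Theorem 3.27; for $n=1$ it
is the standard representation of the symmetric group). Hence
$\dim K_h=r-1$.

We use the notation of the proof of Lemma \ref{node}, with $h_0=f(p)$.
Since $p$ is a simple root of $\Delta(f(t))$, the function
$\tau=\tau(f(t))$ is a local coordinate at $p$, and $\p_tf(p)$ does not
vanish at $x^0$. Let $t$ move on the arc $\tau>0$, and put $h=f(t)$. The
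real disc $\{w\in\R^n\mid|w|\leq\epsilon\}$ lies in $U_h$. It meets the
vanishing cell $\{w\in\sqrt{-1}\,\R^n\mid|w|^2\leq\tau\}$ transversally
in one point, so it generates $H_n(U_h,U_h')$. As $K_h\neq H_n(U_h)$,
its boundary is homologous to zero in $U_h'$. The family $U'_h$ is
trivial, so the same is true for $h=h_0$. Fix a chain in $U'_{h_0}$ with
this boundary. Capping the real disc with a small perturbation of this
chain, we get a continuous family of cycles $\gamma(t)$ whose caps stay
away from the hypersurface.

Let $y=\int_{\gamma(t)}F\Omega$, and write $\p_t^jF=a_j/f^{\ell+j}$. At
$(p,x^0)$ the polynomial $a_j$ has the same value as
$(-1)^j\ell(\ell+1)\cdots(\ell+j-1)\,a\,(\p_tf)^j$, and this value is
nonzero. Hence
$$\p_t^jy=\int_{w\in\R^n,\;|w|\leq\epsilon}
\frac{\phi_j(w,t)\,dw}{(|w|^2+\tau)^{\ell+j}}+O(1),$$
where $\phi_j$ is holomorphic and $\phi_j(0,p)\neq0$. Rescale $w$ by
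$\sqrt\tau$. As $2\ell>n$, dominated convergence shows that
$\tau^{\ell+j-\frac n2}\p_t^jy$ tends to
$$\phi_j(0,p)\int_{\R^n}\frac{dw}{(|w|^2+1)^{\ell+j}}\neq0.$$
\end{proof}

We can now finish the proof of Theorem 3$'$. Cover the set
$\{p\in\C\mid f(p)\notin\Sigma\}$ by countably many discs, and choose a
basis of $f^{-1}\sH$ on each of them. By Lemma \ref{jets}, the map which
sends $(p,a)$ to the $r\times(r+1)$ matrix of derivatives of the periods
at $p$ is a submersion. The matrices of rank less than $r$ have
codimension two. So the pairs $(p,a)$ at which the rank is less than $r$
form an analytic set of codimension two, and its projection to the space
of numerators has measure zero. For $a$ outside these projections we
have $\rho=r$, and the first case of the theorem holds.

Next let $f(p)\in\Sigma$. By Lemmas \ref{node} and \ref{pinch}, there
are $r-1$ cycles in $U_{f(p)}$ which give a basis of $K_{f(t)}$ for $t$
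near $p$, $t\neq p$. They are linearly independent in $H_n(U_{f(p)})$,
and their periods $y_2,\ldots,y_r$ are holomorphic at $p$. By Lemma
\ref{jets}, for $a$ outside a proper algebraic subset, the Wronskian of
$y_2,\ldots,y_r$ is nonzero at $p$ and $a(p)$ is nonzero at $x^0$. Let
$y_1$ be the period given by Lemma \ref{pinch}. It is unbounded, so
$y_1,\ldots,y_r$ is a basis of $\sP$. Expanding along the first row, we
get $\ord_pW_J\geq\frac n2-\ell-r$ for all $J$. For
$J=\{0,\ldots,r-2,r\}$, the cofactor of $\p_t^ry_1$ is, up to sign, the
Wronskian of $y_2,\ldots,y_r$, and the other terms grow more slowly. So
equality holds for this $J$.

Finally let $p=\infty$. Since $e_\infty=0$, inequality (\ref{infinite})
gives $\ord_\infty W_J\geq r(r-1+\beta)$ for all $J$. Write
$y_i=z^\beta\tilde y_i$, where the $\tilde y_i$ are periods of
$\tilde a/\tilde f^\ell$, and let $\tilde W$ be their Wronskian with
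respect to $z$. By Lemma \ref{jets}, we have $\tilde W(0)\neq0$ for $a$
outside a proper algebraic subset. Since $\p_t=-z^2\p_z$,
$$W=z^{r\beta}(-z^2)^{r(r-1)/2}\,\tilde W.$$
Thus $\ord_\infty W=r(r-1+\beta)$, and Theorem 3$'$ is proved.

\begin{thebibliography}{99}
\bibitem{BH} Bloom, T.; Herrera, M.: De Rham cohomology of an analytic
space, Invent. Math. {\bf 7} (1969), 275--296.
\bibitem{BCR} Bochnak, J.; Coste, M.; Roy, M.-F.: Real Algebraic
Geometry, Springer Verlag, 1998.
\bibitem{BCCL} Bostan, A.; Chen, S.; Chyzak, F.; Li, Z.: Complexity of
creative telescoping for bivariate rational functions, Proc. ISSAC 2010,
203--210.
\bibitem{BLS} Bostan, A.; Lairez, P.; Salvy, B.: Creative telescoping
for rational functions using the Griffiths--Dwork method, Proc. ISSAC
2013, 93--100, arXiv:1301.4313.
\bibitem{BRS} Bostan, A.; Rivoal, T.; Salvy, B.: Explicit degree bounds
for right factors of linear differential operators, Bull. London Math.
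Soc. {\bf 53} (2021), 53--62.
\bibitem{CJKS} Chen, S.; Jaroschek, M.; Kauers, M.; Singer, M. F.:
Desingularization explains order-degree curves for Ore operators, Proc.
ISSAC 2013, 157--164.
\bibitem{CK} Chen, S.; Kauers, M.: Some open problems related to
creative telescoping, J. Syst. Sci. Complex. {\bf 30} (2017), 154--172.
\bibitem{Ch} Christol, G.: Diagonales de fractions rationnelles et
\'equations de Picard--Fuchs, Groupe de travail d'analyse
ultram\'etrique {\bf 12} (1984/85), expos\'e 13.
\bibitem{De} Deligne, P.: \'Equations diff\'erentielles \`a points
singuliers r\'eguliers, Lecture Notes in Math. {\bf 163}, Springer
Verlag, 1970.
\bibitem{DD} Deligne, P.; Dimca, A.: Filtrations de Hodge et par
l'ordre du p\^ole pour les hypersurfaces singuli\`eres, Ann. Sci.
\'Ecole Norm. Sup. {\bf 23} (1990), 645--656.
\bibitem{Fo} Forney, G. D.: Minimal bases of rational vector spaces,
with applications to multivariable linear systems, SIAM J. Control
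{\bf 13} (1975), 493--520.
\bibitem{Ga} Gaillard, L.: Degree bounds for linear differential
equations and recurrences, arXiv:2601.08522.
\bibitem{GKZ} Gelfand, I. M.; Kapranov, M. M.; Zelevinsky, A. V.:
Discriminants, Resultants, and Multidimensional Determinants,
Birkh\"auser, 1994.
\bibitem{Gr} Grothendieck, A.: On the de Rham cohomology of algebraic
varieties, Publ. Math. IHES {\bf 29} (1966), 95--103.
\bibitem{Ph} Pham, F.: Singularities of Integrals, Universitext,
Springer Verlag, 2011.
\bibitem{Ra} Raffalli, C.: Distance to the discriminant,
arXiv:1404.7253.
\bibitem{Vo} Voisin, C.: Hodge Theory and Complex Algebraic Geometry
II, Cambridge University Press, 2003.
\bibitem{YC} Yomdin, Y.; Comte, G.: Tame Geometry with Application in
Smooth Analysis, Lecture Notes in Math. {\bf 1834}, Springer Verlag,
2004.
\end{thebibliography}
\end{document}
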